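\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem*{theorem3*}{Theorem 3}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\large\textbf{ODD DECOMPOSITIONS OF EULERIAN GRAPHS\\ WITH MANY ROOTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every connected $2d$-regular graph of odd order decomposes into $d$ odd closed trails with a common vertex, called a root. This was proved by M\'a\v cajov\'a and \v Skoviera for $d\le 3$ and by McCarty for all $d$. We study decompositions with several roots. All roots of one decomposition must be pairwise $2d$-edge-connected. We prove that if a set $K$ of pairwise $2d$-edge-connected vertices contains a root of some decomposition, then any three vertices of $K$ are roots of a single decomposition, and there is a decomposition with at least $|K|^{c}$ roots, where $c=c(d)>0$. In a $2d$-edge-connected graph one may take $K$ to be the whole vertex set. For every $d\ge2$, three cannot be replaced by four, and $c$ cannot exceed $0.9$. Both results extend to arbitrary signed eulerian graphs.
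\end{abstract}

\section{Introduction}

A \textit{$k$-odd decomposition} of an eulerian graph is a partition of its edges into $k$ closed trails of odd length. A vertex lying on all $k$ trails is a \textit{root} of the decomposition. In connection with nowhere-zero flows on signed graphs, M\'a\v cajov\'a and \v Skoviera \cite{MS} proved that every connected $6$-regular graph of odd order has a $3$-odd decomposition with a root. They conjectured the corresponding statement for $2d$-regular graphs and $d$ trails. They also conjectured that the root can be prescribed if the graph is $2d$-edge-connected. McCarty \cite{McC} proved both conjectures by means of a min-max theorem for decompositions with one given root.

These results provide a single root. At the other extreme, a $d$-odd decomposition of a $2d$-regular graph in which every vertex is a root is a decomposition into Hamilton circuits. In this paper we ask how many roots can be prescribed, and how many can be obtained.

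There is one evident restriction. Call two vertices \textit{equivalent} if no cut with fewer than $2k$ edges separates them, and call the equivalence classes \textit{$2k$-classes}. A cut separating two roots is crossed at least twice by each trail, so the roots of a $k$-odd decomposition lie in one $2k$-class. Our first result says what can be achieved within a class.

\begin{theorem1*}
For every $d\ge1$ there exists $c>0$ such that every connected $2d$-regular graph $G$ of odd order has a $2d$-class $K$ with the following properties.
\begin{itemize}
\item[(a)] For every $S\subseteq K$ with $|S|\le3$, there is a $d$-odd decomposition of $G$ in which all vertices of $S$ are roots.
\item[(b)] For every $v\in K$, there is a $d$-odd decomposition of $G$ with at least $|K|^c$ roots, one of which is $v$.
\end{itemize}
In particular, if $G$ is $2d$-edge-connected, then {\rm(a)} and {\rm(b)} hold with $K=V(G)$.
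\end{theorem1*}

Regularity and odd order are needed only to obtain a first root, which is supplied by McCarty's result quoted above. Theorem~1 is therefore a consequence of the next theorem, our main result. In a signed graph a trail is called \textit{odd} if it has an odd number of negative edges. The unsigned case is the one in which all edges are negative.

\begin{theorem2*}
For every $k\ge1$ there exists $c>0$ such that the following holds. Let $G$ be a signed eulerian graph, and let $K$ be a $2k$-class of $G$ containing a root of some $k$-odd decomposition.
\begin{itemize}
\item[(a)] For every $S\subseteq K$ with $|S|\le3$, there is a $k$-odd decomposition of $G$ in which all vertices of $S$ are roots.
\item[(b)] For every $v\in K$, there is a $k$-odd decomposition of $G$ with at least $|K|^c$ roots, one of which is $v$.
\end{itemize}
\end{theorem2*}

The number of prescribed vertices is best possible in both parts, and the polynomial bound in (b) cannot be replaced by a linear one.

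\begin{theorem3*}
Let $d\ge2$. Each of the following holds for infinitely many $2d$-edge-connected $2d$-regular graphs of odd order $n$.
\begin{itemize}
\item[(a)] Some four vertices are not roots of a common $d$-odd decomposition, and there are two vertices such that every $d$-odd decomposition having both as roots has at most five roots.
\item[(b)] Every $d$-odd decomposition has at most $2n^{0.9}$ roots.
\end{itemize}
\end{theorem3*}

The main step towards Theorem~2(b) is a polynomial bound for immersions of circuits with $k$-fold edges (Theorem~\ref{thm:thick}). Ding and Qualls \cite{DQ} proved that such circuits of any given length are immersed in all sufficiently large graphs whose edge-connectivity is at least a suitable linear function of $k$, and that edge-connectivity $4$ suffices for $k=2$. Immersions that use all edges of a group-labelled eulerian graph are studied from a structural point of view in \cite{EMMPW}.

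Section~\ref{sec:prelim} collects facts about cuts and splitting off, an operation already applied to odd decompositions in \cite{MS}. Theorem~2(a) is proved in Section~\ref{sec:three}. Sections~\ref{sec:local} and~\ref{sec:long} deal with unsigned graphs and establish the immersion theorem, from which we derive Theorem~2(b) in Section~\ref{sec:many}. Section~\ref{sec:examples} contains the proof of Theorem~3, and the last section gives a min-max consequence and an open problem.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, with loops and parallel edges allowed. For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $\partial(X)=|\delta(X)|$. We write $e(X)$ for the number of edges inside $X$ and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We use the identity
\begin{equation}\label{eq:sub}
\partial(X)+\partial(Y)=\partial(X\cap Y)+\partial(X\cup Y)+2e(X-Y,Y-X).
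\end{equation}
A set $X$ \textit{separates} a set $W$ if both $W\cap X$ and $W-X$ are non-empty. Theorem~2 is trivial for $k=1$, so we fix $k\ge2$. All constants may depend on $k$, and logarithms are binary.

To \textit{split off} a pair of edges $sx$ and $sy$ at $s$ is to replace them by an edge $xy$. In a signed graph the new edge receives the product of their signs. To split off the vertex $s$ is to split off all its edges in pairs and delete it. Each edge of the resulting graph represents a trail of the original one, and these trails are edge-disjoint.

Let $G$ be a graph with all degrees even. A set $W$ of at least two vertices is \textit{$2k$-edge-connected in $G$} if $\partial(X)\ge2k$ whenever $X$ separates $W$. If $X$ separates $W$ and $\partial(X)=2k$, then $X$ and $\delta(X)$ are called \textit{tight}. When $W$ is not specified, it is the whole vertex set. A pair of non-loop edges at $s\notin W$ is \textit{admissible} if no tight cut contains both. Since all cuts have even size, these are exactly the pairs whose splitting keeps $W$ $2k$-edge-connected.

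In the next two lemmas, $G$ has even degrees and $W$ is $2k$-edge-connected in $G$. The first is a version of the splitting theorems of Lov\'asz \cite{Lov} and of Bang-Jensen, Gabow, Jord\'an and Szigeti \cite{BGJS}.

\begin{lemma}\label{lem:split}
Let $s\notin W$ be a vertex without loops whose edges are partitioned into at least two non-empty classes. Then some two edges from different classes form an admissible pair.
\end{lemma}

\begin{proof}
If $X$ is tight and $s\notin X$, then $\partial(X\cup\{s\})\ge\partial(X)$, so at most half of the edges at $s$ end in $X$. Let $X$ and $Y$ be maximal tight sets avoiding $s$, and suppose that an edge joins $s$ to $X\cap Y$. Applying (\ref{eq:sub}) to $X$ and the complement of $Y$ gives $\partial(X-Y)+\partial(Y-X)<4k$. Thus one of $X-Y$ and $Y-X$ is disjoint from $W$. Both $X\cap Y$ and $X\cup Y$ then separate $W$, so $X\cup Y$ is tight by (\ref{eq:sub}), and $X=Y$.

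Hence the edges at $s$ have a second partition into at least two classes such that edges from different classes form admissible pairs. Take $e$ and $f$ from different classes of this second partition. If they lie in the same class of the given partition, take $g$ outside that class. Then $\{e,g\}$ or $\{f,g\}$ is as required.
\end{proof}

Two tight sets $X$ and $Y$ \textit{cross} if each of the four \textit{corners} $X\cap Y$, $X-Y$, $Y-X$ and $V(G)-(X\cup Y)$ meets $W$. The \textit{trace} of a tight set or cut is the bipartition of $W$ that it induces. A tight set or cut is \textit{non-trivial} if both parts of its trace have at least two vertices. The following lemma is proved by standard uncrossing.

\begin{lemma}\label{lem:uncross}
Let $\LL$ be a maximal family of pairwise non-crossing tight sets with distinct traces.
\begin{itemize}
\item[(i)] We have $|\LL|\le2|W|$, and every edge of a tight cut lies in a tight cut with the same trace as a member of $\LL$.
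\item[(ii)] If $G$ is $2k$-regular, $W=V(G)$, and $\LL$ has $\ell$ non-trivial members, then at most $4k\ell$ edges lie in non-trivial tight cuts.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $|\LL|$ is the usual bound for laminar families. Suppose that a tight set $Y$ crosses $X\in\LL$. By (\ref{eq:sub}), all four corners are tight and no edge joins opposite corners.

Moreover, each corner crosses fewer members of $\LL$ than $Y$ does. By symmetry it suffices to consider $X\cap Y$, and we may intersect all sets with $W$. If $Z\in\LL$ crosses $X\cap Y$, then $Z$ or its complement is contained in $X$, and it follows that $Z$ crosses $Y$. On the other hand, $X$ crosses $Y$ but not $X\cap Y$.

For (i), choose a tight cut $\delta(Y)$ through the given edge so that $Y$ crosses as few members of $\LL$ as possible. It crosses none, since otherwise the edge would lie in the cut of a corner. Now use the maximality of $\LL$.

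For (ii), make the same choice among non-trivial tight cuts. If $Y$ crosses some $X\in\LL$, the edge joins two corners on the same side of $\delta(X)$, and both must be singletons. Thus the edge lies either in the cut of a non-trivial member of $\LL$ or inside a two-vertex side of such a cut. A two-vertex side spans $k$ edges, so each member accounts for at most $4k$ edges.
\end{proof}

Let $\G$ be the class of $2k$-regular $2k$-edge-connected graphs with at least two vertices. These graphs have no loops. A graph $H'$ is \textit{immersed} in $H$ if $V(H')\subseteq V(H)$ and the edges of $H'$ can be represented by edge-disjoint paths (equivalently, trails) of $H$ with the same ends. The vertices of $H'$ are the \textit{terminals} of the immersion. If both graphs belong to $\G$, we call $H'$ a \textit{reduction} of $H$. This relation is transitive. We shall use three simple facts.

\begin{itemize}
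\item[(R1)] Every set of at least two vertices of $H\in\G$ is the vertex set of a reduction. Indeed, the other vertices can be split off by Lemma~\ref{lem:split}, with loops deleted as they appear. In any reduction, all edges of $H$ between terminals survive. If a tight set of $H$ separates the terminals, then the terminals in it form a tight set of the reduction.
\item[(R2)] If $Y$ is tight with respect to $W$ and $y\in Y\cap W$, then Menger's theorem gives $2k$ edge-disjoint paths from $y$, each staying in $Y$ until its last edge, which lies in $\delta(Y)$. Hence the edges of $\delta(Y)$ can be linked through $Y$ in arbitrary pairs. Edge-disjoint trails passing through the contracted vertex of $G/Y$ can therefore be routed in $G$.
\item[(R3)] If $Y$ is a tight set of $H\in\G$, then $H/Y\in\G$. Substituting $H[Y]$ for a vertex of any graph in $\G$, with the edges at that vertex playing the role of $\delta(Y)$, again gives a graph in $\G$. This follows from (R2).
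\end{itemize}

A \textit{thick path} or \textit{thick circuit} arises from a path or circuit by replacing each edge with a \textit{bundle} of $k$ parallel edges. The thick circuit of order two has two bundles. Every graph in $\G$ of order two or three is a thick circuit.

\section{Proof of Theorem~2: Three roots}\label{sec:three}

\textit{Switching} at a vertex set $X$ of a signed graph reverses the signs on $\delta(X)$. It does not affect which closed trails are odd. Let $\varphi(H)$ be the least number of negative edges that can be attained by switching. If all degrees are even, switching preserves the parity of the number of negative edges. We call a signed graph $H\in\G$ \textit{feasible} if
$$\varphi(H)\ge k\quad\text{and}\quad\varphi(H)\equiv k\pmod 2.$$

\begin{lemma}\label{lem:ham}
A feasible thick circuit has a decomposition into $k$ odd Hamilton circuits.
\end{lemma}

\begin{proof}
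Decompose the graph into $k$ circuits, each using one edge of every bundle, with as few even circuits as possible. The number of even circuits is even. Any two of them have the same sign in every bundle, for otherwise exchanging their edges in one bundle would make both odd.

Suppose that $C_1$ and $C_2$ are even. Switch so that $C_1$, and hence also $C_2$, is all-positive. There are at least $k$ negative edges, so another circuit $C_3$ has at least two, and $C_3$ is odd. Exchange one negative edge of $C_3$ with the edge of $C_1$ in the same bundle. The number of even circuits does not change, but now $C_2$ and $C_3$ are even circuits that differ in sign in some bundle. This is a contradiction.
\end{proof}

The next lemma reduces Theorem~2 to feasible graphs. For $|W|=3$ its splitting argument is closely related to the theorem of Babenko and Karzanov \cite{BK} on multiflows in bidirected graphs.

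\begin{lemma}\label{lem:transfer}
Let $G$ be a signed eulerian graph, and let $W$ be a $2k$-edge-connected set containing a root of a $k$-odd decomposition. Then there is a feasible signed graph $H$ with vertex set $W$ such that, for every $k$-odd decomposition of $H$, its roots are roots of a single $k$-odd decomposition of $G$.
\end{lemma}

\begin{proof}
Let $v\in W$ be the given root. We colour the half-edges of $G$ red and blue so that
\begin{itemize}
\item[($*$)] an edge is negative if and only if its two halves have the same colour.
\end{itemize}
To do this, traverse each trail of the decomposition from $v$, starting with red, obeying ($*$) along edges, and changing colour at each passage through a vertex. Each trail is odd and so ends with red. Define the \textit{excess} of a vertex as its number of red half-edges minus its number of blue ones. The excess is $2k$ at $v$ and zero elsewhere.

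For each $u\in W$, add a new vertex $u'$ and $2k$ positive edges $uu'$, coloured according to ($*$). If $u\ne v$, make $k$ of them red at $u'$. Make all edges $vv'$ red at $v'$. Now $v'$ has excess $2k$, all other excesses vanish, and the set $W'$ of new vertices is $2k$-edge-connected.

We split off each old vertex $s$ by repeating the following step. If $s$ has a positive loop, discard it. If $s$ has a negative loop, split off one of its halves with a half-edge of the opposite colour; no cut changes size. If $s$ has no loop, split off an admissible pair consisting of a red and a blue half-edge, which exists by Lemma~\ref{lem:split}. Each step preserves ($*$), all excesses, and the $2k$-edge-connectivity of $W'$. We obtain a signed graph $H\in\G$ on $W'$.

By ($*$), the total excess is twice the difference between the numbers of all-red and all-blue edges. Since the total excess is $2k$, the number of negative edges is at least $k$ and has the parity of $k$. Switching at $X$ corresponds to interchanging the colours at the vertices of $X$, after which the total excess is $\pm2k$. So $H$ is feasible.

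A $k$-odd decomposition of $H$ expands to $k$ edge-disjoint odd closed trails. Deleting the edges $uu'$ turns them into odd closed trails of $G$, and a trail that contained $u'$ now contains $u$. The uncovered edges form the even closed trails represented by the discarded loops. As $G$ is connected, these can be inserted one at a time into the odd trails. It remains to rename each $u'$ as $u$.
\end{proof}

\begin{proof}[Proof of Theorem~2(a)]
Let $v\in K$ be a root of some $k$-odd decomposition. If $|W|\le3$, the graph $H$ of Lemma~\ref{lem:transfer} is a thick circuit. By Lemma~\ref{lem:ham}, all vertices of $W$ are then roots of one decomposition of $G$. Taking $W=\{u,v\}$ shows that every $u\in K$ is a root of some decomposition, which settles the case $|S|\le1$. For $|S|\ge2$ we may now take $W=S$.
\end{proof}

\section{Thetas and thick circuits}\label{sec:local}

Signs play no role in this section and the next. A \textit{theta} is a union of $k$ edge-disjoint paths with the same two distinct ends. We show that after a small fraction of the vertices is deleted from a graph in $\G$, one can still find a small theta, or a thick circuit that is long relative to the subgraph it occupies. We use two results on minors.

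\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]\label{thm:AST}
If a graph of order $N$ has no $K_h$-minor, then its vertex set has a partition into sets $A$, $B$ and $C$ such that no edge joins $A$ to $B$, $|A|,|B|\le2N/3$, and $|C|\le h^{3/2}N^{1/2}$.
\end{theorem}

\begin{theorem}[{Robertson and Seymour \cite[Section~5]{RS}}]\label{thm:RS}
Let $U$ be a set of $2p$ vertices of a graph $\Gamma$ that has a $K_h$-minor with $h\ge3p$. Suppose that there is no set $F$ of fewer than $2p$ vertices such that a branch set of this minor lies in a component of $\Gamma-F$ disjoint from $U$. Then, for every partition of $U$ into pairs, there are $p$ vertex-disjoint paths joining the pairs.
\end{theorem}

The proof of the next lemma begins by passing to a sublinear expander, an idea of Koml\'os and Szemer\'edi \cite{KS}. It ends by applying Theorem~\ref{thm:RS} to a line graph, as is done in work on edge-disjoint paths such as \cite{KK}.

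\begin{lemma}\label{lem:local}
There are constants $\eta>0$ and $L$ with the following property. If $H\in\G$ has order $n$ and $Z$ is a set of at most $\eta n$ vertices, then $H-Z$ contains
\begin{itemize}
\item[(1)] a theta with at most $L$ edges, or
\item[(2)] a subgraph of some order $N\ge(32k)^5$ in which a thick circuit of order at least $N^{1/5}$ is immersed.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varepsilon=(2k)^{-2k-1}/8$, $\eta=\varepsilon/(2k)$ and $\psi(x)=\varepsilon/\log(2x)$. Let $L$ be a sufficiently large integer, and assume that there is no theta as in (1).

Choose a non-empty set $X\subseteq V(H)-Z$ maximising $e(X)/|X|+\psi(|X|)$. Set $J=H[X]$, $N=|X|$ and $\rho=e(X)/N$. As $H-Z$ has at least $(k-\varepsilon)n$ edges, we have $\rho\ge k-2\varepsilon$. From now on cuts, degrees and distances refer to $J$.

Every non-empty $A\subseteq X$ satisfies $e(A)\le(\rho+\psi(N)-\psi(|A|))|A|\le\rho|A|$. Therefore
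\begin{equation}\label{eq:dense}
\partial(A)=e(X)-e(X-A)-e(A)\ge\rho|A|-e(A).
\end{equation}
If $|A|\le N/2$, it follows that
\begin{equation}\label{eq:expand}
\partial(A)\ge\bigl(\psi(|A|)-\psi(2|A|)\bigr)|A|\ge\frac{\varepsilon|A|}{\log^2(4|A|)}.
\end{equation}

If $1\le|A|\le L/k$, then $e(A)\le(k-1)(|A|-1)$. Indeed, a minimal counterexample induces a $k$-edge-connected graph with at least two vertices and at most $L$ edges, and this graph contains a theta. In particular $N>L/k$, so $N$ is as large as we wish. We also obtain
\begin{equation}\label{eq:2k}
\partial(A)\ge2k\qquad\text{whenever }2k+2\le|A|\le N/2.
\end{equation}
For $|A|\le L/k$ this holds because (\ref{eq:dense}) gives $\partial(A)\ge|A|/2+k-1$. For larger sets it follows from (\ref{eq:expand}).

At most $4\varepsilon N$ vertices have degree less than $2k$. Call a vertex \textit{good} if its distance from each of them exceeds $2k$. By the choice of $\varepsilon$, at least $N/2$ vertices are good. Put $R=\lfloor\log N/(10\log(2k))\rfloor$. A ball of radius $2R$ has at most $2kN^{1/5}$ vertices. We can thus choose a set $T$ of $m=\lceil N^{1/5}\rceil$ good vertices whose balls $B_u$ of radius $R$, for $u\in T$, are pairwise disjoint.

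\medskip\noindent
Claim. \textit{If $T\subseteq A\subseteq X$ and $|A|\le N/2$, then $\partial(A)\ge2km$.}

\medskip\noindent
Proof of Claim. It suffices to show that a component $A_0$ of $J[A]$ containing $t\ge1$ vertices of $T$ has $\partial(A_0)\ge2kt$. Let first $t=1$. By (\ref{eq:2k}) we may assume that $|A_0|\le2k+1$. Then all vertices of $A_0$ have degree $2k$, so $A_0$ has the same cut in $J$ as in $H$, and $\partial(A_0)\ge2k$.

Let $t\ge2$, and put $r=\lfloor R/(8k)\rfloor-1$. By (\ref{eq:expand}), as long as a ball has fewer than $\log^3N$ vertices, increasing its radius by one multiplies its size by at least $1+\varepsilon/(2k\log^2(4\log^3N))$. Since $r$ is of order $\log N$, every ball of radius $r$ has at least $\log^3N$ vertices.

For $u\in T\cap A_0$, the set $A_0$ contains vertices at all distances up to $R$ from $u$. Choosing centres at distances $(2j-1)(r+1)$, where $1\le j\le4k$, we get $4k$ disjoint balls of radius $r$ inside $B_u$, each centred in $A_0$. Each of them either lies in $A_0$ or spans an edge of $\delta(A_0)$. So $B_u$ spans at least $4k$ edges of $\delta(A_0)$ or contains at least $\log^3N$ vertices of $A_0$. If the former holds for at least $t/2$ vertices $u$, we are done. Otherwise $|A_0|\ge(t/2)\log^3N$, and (\ref{eq:expand}) gives $\partial(A_0)\ge2kt$. This proves the claim.

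\medskip
Let $h=\lfloor N^{1/4}\rfloor$. If $J$ had no $K_h$-minor, Theorem~\ref{thm:AST} would give a set $A$ with $N/4\le|A|\le N/2$ and $\partial(A)\le2kN^{7/8}$, contrary to (\ref{eq:expand}). So $J$ has a $K_h$-minor. Each branch set spans an edge, because $h>2k+1$. Take the edges spanned by each branch set, and assign each edge between two branch sets to one of them. This gives a $K_h$-minor in the line graph $\Gamma$ of $J$.

Let $U$ consist of the $2km$ edges incident with $T$. We check the hypothesis of Theorem~\ref{thm:RS} with $p=km$; clearly $h\ge3p$. Suppose that $|F|<2km$ and that a component of $\Gamma-F$ contains a branch set and avoids $U$. This component contains every branch set disjoint from $F$. It corresponds to a component of $J-F$ whose vertex set $D$ avoids $T$ and satisfies $|D|\ge(h-2km)/k$ and $\partial(D)<2km$. By (\ref{eq:expand}) we have $|D|>N/2$, and then $X-D$ contradicts the claim.

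So the edges of $U$ can be joined in arbitrary pairs by edge-disjoint connected subgraphs of $J$. Order $T$ cyclically and pair $k$ edges at each vertex with $k$ edges at the next. This yields an immersed thick circuit on $T$.
\end{proof}

\section{Thick circuits of polynomial length}\label{sec:long}

Our aim in this section is the following theorem.

\begin{theorem}\label{thm:thick}
There is a constant $c_0>0$ such that every $H\in\G$ of order $n$ has an immersed thick circuit of order at least $n^{c_0}$.
\end{theorem}

The subgraphs supplied by Lemma~\ref{lem:local} may all be small. We shall use them to create many tight sets, contract these sets, and repeat. The first two lemmas treat the two outcomes of Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:lift}
Let $H\in\G$ contain edge-disjoint immersions of $t\ge1$ thick circuits, and let $P$ be a set of vertices that are not terminals. Then $H$ has a reduction containing $P$, all the terminals, and all but at most $8k(t+|P|)$ edges of the thick circuits.
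\end{lemma}

\begin{proof}
Let $W_1,\dots,W_t$ be the sets of terminals. All edges at a vertex of $W_i$ are used by paths of the $i$-th immersion that end there. So the sets $W_i$ are disjoint, and no path passes through a terminal. Put $W=P\cup W_1\cup\dots\cup W_t$. As long as possible, split off a pair of consecutive edges of one of the paths at a vertex outside $W$, provided that the pair is admissible with respect to $W$.

Consider a path $Q$ that still has an inner vertex $s$. If $s\in P$, then $Q$ meets the tight cut $\delta(\{s\})$. Otherwise the two edges of $Q$ at $s$ lie in a tight cut. This cut separates no $W_i$, since splitting off the two edges would reduce its size to $2k-2$ while keeping every thick circuit immersed. In both cases $Q$ meets a tight cut that separates no $W_i$.

For the purpose of counting, identify each $W_i$ to a single vertex. Then $W$ becomes a set $W^*$ of size $t+|P|$. If $|W^*|=1$, there is no such path $Q$. Otherwise take $\LL$ as in Lemma~\ref{lem:uncross} for $W^*$. For $Y\in\LL$, let $Y^-$ and $Y^+$ be the intersection and the union of all tight sets $Y'$ with $Y'\cap W^*=Y\cap W^*$. Both are tight by (\ref{eq:sub}).

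By Lemma~\ref{lem:uncross}(i), $Q$ meets $\delta(Y')$ for some such $Y$ and $Y'$. Since the ends of $Q$ lie outside $Y^+-Y^-$, it also meets $\delta(Y^-)\cup\delta(Y^+)$. Hence at most $4k|\LL|\le8k(t+|P|)$ paths have not become single edges. Undo the identification and split off all vertices outside $W$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:theta}
For every integer $L\ge0$ there exists $\gamma_L>0$ with the following property. If $H\in\G$ contains $M$ vertex-disjoint thetas with at most $L$ edges each, then $H$ has a reduction in which at least $\gamma_LM-1$ edges lie in non-trivial tight cuts.
\end{lemma}

\begin{proof}
We use induction on $L$, with $\gamma_0=1$ and $\gamma_L=\gamma_{L-1}/(10L(2k)^3)$. For $L=0$ there is nothing to prove. Each theta has at most $L$ vertices, so we can select $M'\ge M/(L(2k)^3)$ of them at pairwise distance at least three. We may assume that $M'\ge2$, since otherwise $\gamma_LM\le1$.

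We process the selected thetas in turn, maintaining a reduction of $H$ and a set of \textit{frozen} vertices, initially empty. A theta containing a frozen vertex is skipped. In processing a theta $\Theta$ we remove at most one vertex, which is an inner vertex of $\Theta$. In particular, the edges at the vertices of the other selected thetas are not affected. We show that one of two outcomes can be reached:
\begin{itemize}
\item[(A)] a theta with fewer edges than $\Theta$, or
\item[(B)] an edge in a non-trivial tight cut.
\end{itemize}
In either case, all vertices of the new theta or edge will be within distance one of $\Theta$ in $H$.

If $\Theta$ has only two vertices, they form a tight set. This set is non-trivial because $M'\ge2$, and we have (B). Otherwise choose an inner vertex $s$ of $\Theta$, and let $W$ be the set of all other vertices of the current graph. Split off, one after another, the pairs of edges by which the paths of $\Theta$ pass through $s$, as long as they are admissible. If all of them are split off, finish splitting off $s$ by Lemma~\ref{lem:split}; this gives (A). If not, we reach a pair $sx$, $sy$ with $x\ne y$ and a tight set $Y$ containing $x$ and $y$ but not $s$.

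\medskip\noindent
\textbf{Case 1.} No pair has been split off at $s$. Then $\delta(Y)$ is a non-trivial tight cut of the current reduction, and the edge $sx$ gives (B).

\medskip\noindent
\textbf{Case 2.} Some pair has been split off, and $|W-Y|\ge2$. Finish splitting off $s$ by Lemma~\ref{lem:split}. The cut $\delta(Y)$ remains tight and non-trivial, and it contains the edge that replaces $sx$. This gives (B).

\medskip\noindent
\textbf{Case 3.} Some pair has been split off, and $W-Y=\{w\}$. Again finish splitting off $s$. Both $Y$ and $\{w\}$ are tight, so each remaining pair consists of an edge to $Y$ and an edge to $w$. Thus $w$ is a neighbour of $s$, and the effect is to contract $\{s,w\}$ to $w$. The paths of $\Theta$ become edge-disjoint trails with the same ends, and one of them has been shortened. This gives (A).

\medskip
After outcome (B), freeze the two ends of the edge and one more vertex on each side of the cut. The edge then stays in a non-trivial tight cut for the rest of the process. Each theta freezes at most four vertices, so at least $M'/5$ thetas are processed. By the distance condition, we end with at least $M'/10$ distinct edges from (B), or with at least $M'/10$ vertex-disjoint thetas from (A). In the first case we are done, and in the second we apply the induction hypothesis.
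\end{proof}

A vertex set in a graph from $\G$ is called \textit{binary} if it is a singleton, or if it is tight and is the disjoint union of two binary sets. For example, the vertices of a thick path form a binary set, provided that they are not all the vertices of the graph.

\begin{lemma}\label{lem:round}
There is a constant $C$ such that every $H\in\G$ of order $n\ge3$ has a reduction containing $q$ disjoint binary sets of size at least $m$, for some $q\ge1$ and $m\ge2$ with $qm^C\ge n$.
\end{lemma}

\begin{proof}
A reduction of order three gives $q=1$ and $m=2$, which suffices for bounded $n$. Since $m\ge2$, constant factors can be absorbed by increasing $C$. So it is enough to obtain $qm^{15}=\Omega(n)$ for large $n$. Repeated application of Lemma~\ref{lem:local} gives vertex-disjoint subgraphs of types (1) and (2) that cover more than $\eta n$ vertices.

\medskip\noindent
\textbf{Case 1.} The thetas cover at least $\eta n/2$ vertices. By Lemmas~\ref{lem:theta} and~\ref{lem:uncross}(ii), some reduction has $\ell=\Omega(n)$ pairwise non-crossing non-trivial tight cuts. Their sides avoiding a fixed vertex $z$ form a laminar family. Define the \textit{height} of a member as the greatest number of sets in a chain of members with that member on top. Members of equal height are disjoint. As $\sum_{h\ge1}1/(h(h+1))=1$, for some $h$ there are $q\ge\ell/(h+1)^2$ members of height $h$.

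For each of them take a chain $Y_1\subset\dots\subset Y_h$ ending with it. Keep two vertices of $Y_1$ and one vertex of each $Y_{i+1}-Y_i$. Keep also $z$, and take a reduction on the kept vertices. By (R1), each chain gives a binary set of size $m=h+1$, and $qm^2\ge\ell$.

\medskip\noindent
\textbf{Case 2.} The subgraphs of type (2) cover at least $\eta n/2$ vertices. For some $i$, those with order in $[2^i,2^{i+1})$ cover at least $\eta n/(2i(i+1))$ vertices. Let $t$ be their number and $N$ the least of their orders. Then $t\ge\eta n/(4N^3)$.

Apply Lemma~\ref{lem:lift} with $P=\emptyset$. At least $t/2$ of the thick circuits lose at most $16k$ edges each. Each of these contains a thick path on $\lceil m\rceil$ vertices, where $m=N^{1/5}/(16k)\ge2$. We obtain $q\ge t/2$ disjoint binary sets of size at least $m$, and $qm^{15}=\Omega(n)$.
\end{proof}

\begin{lemma}\label{lem:binary}
If $H\in\G$ has a binary set of size $g$, then $H$ has an immersed thick circuit of order greater than $g^{1/4^k}$.
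\end{lemma}

\begin{proof}
A \textit{halving} of a tight set $Y$ is a partition $\pi$ of $\delta(Y)$ into two sets of size $k$. Consider systems of $k$ edge-disjoint trails that enter $Y$ through one half, stay in $Y$, and leave through the other half. Let $f_\pi(Y)$ be the greatest $r$ for which some such system has $r$ distinct vertices of $Y$ visited by all $k$ trails in the same order. By (R2), $f_\pi(Y)\ge1$. Put
$$F(Y)=\prod_\pi f_\pi(Y).$$
We show that $F(Y)\ge F(A)+F(B)$ whenever a tight set $Y$ is the disjoint union of tight sets $A$ and $B$.

There are exactly $k$ edges between $A$ and $B$. They form one half of a halving $\alpha$ of $A$ and one half of a halving $\beta$ of $B$. Let $a=f_\alpha(A)$ and $b=f_\beta(B)$. An optimal system for $\beta$ continues the edges from $A$ to $B$ until they leave $Y$. It thus defines a bijection from $\delta(A)$ to $\delta(Y)$, and hence a bijection $\pi\mapsto\pi'$ from the halvings of $A$ to those of $Y$. Extending trails along this system shows that $f_{\pi'}(Y)\ge f_\pi(A)$ for every $\pi$, and that $f_{\alpha'}(Y)\ge a+b$. Therefore
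$$\frac{a}{a+b}\,F(Y)\ge F(A),\qquad\text{and symmetrically}\qquad\frac{b}{a+b}\,F(Y)\ge F(B).$$
Adding these gives the required inequality.

By induction, $F(Y)\ge|Y|$ for every binary set $Y$. There are fewer than $4^k$ halvings, so one of them has $f_\pi(Y)\ge|Y|^{1/4^k}$. By (R2), applied to the complement of $Y$, both ends of all $k$ trails can be extended to one vertex outside $Y$. This gives the thick circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
We maintain a reduction of $H$ with $q$ disjoint binary sets of size at least $g$, where $qg^C\ge n$. Initially these are the singletons of $H$.

If $q\ge3$, contract each of the sets, take a reduction on the $q$ contracted vertices, and apply Lemma~\ref{lem:round}. We obtain a graph with $q'$ disjoint binary sets of size at least $m\ge2$, where $q'm^C\ge q$. Substitute for each of its vertices the set from which that vertex was contracted. By (R2) and (R3), the result is a reduction of $H$. It has $q'$ disjoint binary sets of size at least $gm$, and $q'(gm)^C\ge n$.

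Each round at least doubles $g$, so eventually $q\le2$. We then have a binary set of size at least $(n/2)^{1/C}$, and Lemma~\ref{lem:binary} applies. As the thick circuit it gives has order at least two, a sufficiently small $c_0$ works for all $n$.
\end{proof}

\begin{corollary}\label{cor:protect}
There is a constant $c_1>0$ with the following property. If $H\in\G$ has sufficiently large order $n$ and $P$ is a set of at most $2k+1$ vertices, then some reduction of $H$ contains both $P$ and a thick path of order at least $n^{c_1}$ disjoint from $P$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:lift} to the thick circuit from Theorem~\ref{thm:thick} and the non-terminal vertices of $P$. The incomplete bundles and the vertices of $P$ cut the circuit into a bounded number of thick paths. So $c_1=c_0/2$ works.
\end{proof}

\section{Proof of Theorem~2: Many roots}\label{sec:many}

A reduction of a feasible graph need not be feasible. To control the signs we carry out a reduction in small steps. The following lemma is a version, with fixed terminals, of a splitter theorem of DeVos and Malekian \cite{DM}.

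\begin{lemma}\label{lem:steps}
Every reduction $H'$ of $H\in\G$ can be obtained from $H$ by splitting off vertices one at a time so that the graph belongs to $\G$ after each vertex is removed.
\end{lemma}

\begin{proof}
If $V(H')=V(H)$, then $H'=H$. Otherwise it suffices, by induction, to reach a smaller graph in which $H'$ is immersed. Choose $s\notin V(H')$ and put $W=V(H)-\{s\}$. Split off admissible pairs at $s$ as long as this can be done with $H'$ remaining immersed, and call the resulting graph $G$. Choose an immersion of $H'$ in $G$ that uses as few edges at $s$ as possible. If it uses none, finish splitting off $s$ by Lemma~\ref{lem:split}, and we are done.

Otherwise some path passes through $s$ along edges $e$ and $f$. This pair is not admissible, so it lies in a tight cut $\delta(Y)$ with $s\notin Y$. Splitting it off would leave $H'$ immersed and make $\partial(Y)=2k-2$. Hence $Y$ does not separate $V(H')$. If $Y$ contained no terminal, we could contract $Y$, omit $e$ and $f$ from their trail, and route all trails through $Y$ again by (R2). This would contradict the choice of the immersion.

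So $Z=V(G)-Y$ contains no terminal. It contains $s$ and another vertex $z$. Using Lemma~\ref{lem:split}, split off $s$ and then the other vertices of $Z-\{z\}$, staying in $\G$ after each. The cut $\delta(Y)$ remains tight, so no two of its edges are ever paired. The result is therefore $G/Z$, in which $H'$ is immersed.
\end{proof}

\begin{proof}[Proof of Theorem~2(b)]
Let $n=|K|$. For bounded $n$, part (a) gives the result with a small enough $c$, so let $n$ be large. By Lemma~\ref{lem:transfer}, it suffices to treat a feasible graph $H$ with vertex set $K$.

Apply Corollary~\ref{cor:protect} with $P=\{v\}$, and then take a reduction $H'$ on $v$ and the vertices of the thick path. The inner vertices of the path have no further edges, so $v$ is joined by $k$ edges to each end. Thus $H'$ is a thick circuit through $v$ of order at least $n^{c_1}$. Pass from $H$ to $H'$ as in Lemma~\ref{lem:steps}, one pair of edges at a time, keeping track of the signs. If the resulting signed graph is feasible, Lemma~\ref{lem:ham} finishes the proof.

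Suppose that it is not. Splitting off one pair preserves the parity of $\varphi$ and lowers $\varphi$ by at most two. So at some moment $\varphi=k$. Stop at this moment and switch so that there are exactly $k$ negative edges.

We now make use of the following observation. If at most half of the edges at a loopless vertex are negative, then the vertex can be split off by admissible pairs without changing the number of negative edges. Indeed, by Lemma~\ref{lem:split} we can pair a negative edge with a positive one until no negative edge remains at that vertex.

If we stopped in the middle of splitting off a vertex $s$, then the other vertices form a $2k$-edge-connected set. At most half of the edges at $s$ are negative, since otherwise switching at $s$ would show that $\varphi<k$. We finish splitting off $s$ according to the observation. In any case we obtain a signed graph $H_1\in\G$ that contains $v$, has order at least $n^{c_1}$, and has exactly $k$ negative edges.

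Apply Corollary~\ref{cor:protect} to $H_1$, with $P$ consisting of $v$ and the ends of the negative edges. We get a reduction $H_2$ containing $P$ and a thick path of order at least $n^{c_1^2}$ that avoids $P$. Give each edge of $H_2$ the sign of the path representing it. The negative edges of $H_1$ join terminals, so they survive and are the only negative edges of $H_2$.

Use the observation to split off all vertices of $H_2$ except $v$ and those of the thick path. It applies at each step, because all degrees are $2k$ and only $k$ edges are negative. The result is a thick circuit through $v$ with exactly $k$ negative edges. It is feasible, since every non-empty cut has at least $2k$ edges.

By Lemma~\ref{lem:ham}, this thick circuit decomposes into $k$ odd Hamilton circuits. They expand to edge-disjoint odd closed trails of $H_1$. The uncovered edges of $H_1$ are positive and form closed trails, which can be inserted one at a time into the odd trails. The resulting $k$-odd decomposition of $H_1$ expands to one of $H$ with at least $n^{c_1^2}$ roots, including $v$.
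\end{proof}

\section{Proof of Theorem~3}\label{sec:examples}

\begin{proof}[Proof of Theorem~3(a)]
Take triangles $a_1a_2a_3$ and $b_1b_2b_3$. Add the edges $a_1b_1$ and $a_2b_2$ and an $a_3$-$b_3$-path of even length $\ell\ge2$ with vertex set $R$. Double every edge outside the triangles. The graph obtained is $4$-regular and $3$-edge-connected, hence $4$-edge-connected, and its order $\ell+5$ is odd.

Form $G_\ell$ by taking every edge $\lfloor d/2\rfloor$ times. If $d$ is odd, add also one copy of the Hamilton circuit that runs from $a_3$ along $R$ to $b_3$ and continues through $b_1,a_1,b_2,a_2$. Then $G_\ell$ is $2d$-regular and $2d$-edge-connected. The edges $a_1b_1$ and $a_2b_2$ and the edges along $R$ have multiplicity $d$.

We show that $a_1$, $a_2$ and two vertices $x,y\in R$ are never roots of one $d$-odd decomposition. This implies both assertions of (a). Suppose that they are. Divide $R$ between $x$ and $y$ into subpaths $R'\ni a_3$ and $R''\ni b_3$. Each of the sets
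$$\{a_1,b_1\},\quad\{a_2,b_2\},\quad R,\quad R',\quad R''$$
separates the roots and has a cut of size $2d$. Hence each trail uses exactly two edges of each of these cuts.

As $d\ge2$, some trail $T$ avoids the edge $a_1b_2$, if that edge is present. The trail $T$ uses exactly three edges joining different members of the first three sets. It uses exactly one edge between $R'$ and $R''$. All degrees in $T$ are even, so $T$ uses an odd number of edges between any two consecutive vertices of $R$, and thus an even number of edges inside $R$. Finally, $T$ meets the cut of $\{a_1,a_2\}\cup R'$ in an even number of edges. So it uses an odd number of the edges $a_1b_1$ and $a_2b_2$ altogether. The length of $T$ is therefore even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~3(b)]
Fix a vertex $z$ of the seven-vertex graph $G_2$. Let $B_0$ be a single vertex. For $t\ge1$, obtain $F_t$ from $G_2$ by substituting a copy of $B_{t-1}$ for each vertex other than $z$, and let $B_t=F_t-z$. By (R3), $F_t$ is $2d$-regular and $2d$-edge-connected. Its order is $n=6^t+1$.

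Consider a decomposition of $F_t$ into $d$ closed trails, and a copy of $B_j$ from the construction such that some root lies outside it. If $j\ge1$, at most five of its six copies of $B_{j-1}$ contain a root. Otherwise, contracting these six copies and the outside would give a decomposition of $G_2$ into $d$ spanning closed trails. These would be Hamilton circuits of length seven, contrary to the proof of (a). By induction, the copy of $B_j$ contains at most $5^j$ roots.

If there are at least two roots, take the smallest graph containing all of them among $F_t$ and the copies of the graphs $B_j$. It consists of at most seven smaller copies, each of which misses a root. Hence the number of roots is at most $7\cdot5^{t-1}\le2n^{0.9}$.
\end{proof}

\section{Concluding remarks}

Theorem~2(a) extends the min-max theorem of \cite{McC} from one root to two or three. Let $S$ be a set of two or three vertices of a signed eulerian graph, let $v\in S$, and let $\lambda(S)$ be the least size of a cut separating $S$. Let $\tilde\nu(v)$ be the greatest number of trails in an odd decomposition with root $v$, which is the quantity determined in \cite{McC}. Three odd closed trails through $v$ can be merged into one. It follows that, for $k\ge1$, a $k$-odd decomposition with all vertices of $S$ as roots exists if and only if $k$ has the parity of the number of negative edges and
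$$k\le\min\{\tilde\nu(v),\ \lambda(S)/2\}.$$
By Theorem~3(a), this criterion fails for four vertices.

For fixed $d\ge2$, the number of roots that can be guaranteed in a $2d$-edge-connected $2d$-regular graph of odd order $n$ is at least $n^{c(d)}$, and for infinitely many $n$ it is at most $2n^{0.9}$. We have not determined the best exponent. The one given by our proof is very small and decreases rapidly with $d$, and we do not know whether it can be chosen independently of $d$.

\end{document}
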